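\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\def\R{\mathbf R}
\def\bZ{\mathbb Z}
\def\fT{\mathbf T}
\def\bS{\mathbb S}
\def\sN{\mathsf N}
\def\Csf{\mathsf c}
\def\vk{\mathbf k}
\def\cH{\mathcal H}
\def\cX{\mathcal X}
\def\cE{\mathcal E}
\def\cB{\mathcal B}
\def\cT{\mathcal T}
\def\ve{\varepsilon}
\def\Id{\mathrm{Id}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Rayleigh--Taylor instability by exponential series]{A short proof of nonlinear Rayleigh--Taylor instability for the viscous surface wave in infinite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a viscous incompressible fluid of infinite depth under a free surface without surface tension, near a hydrostatic state whose density increases with height. T.-T. Nguyen showed that this state has infinitely many growing normal modes and that a wide class of their combinations leads to nonlinear instability. We give a short proof of both statements. In the first part, the min-max principle yields the modes, and the Lax--Milgram lemma yields a resolvent estimate. In the second part, this estimate and one contraction argument produce the unstable solution as a convergent series of exponentials in time. The construction needs no local existence theory, no high-order energy estimates and no separate treatment of the compatibility conditions. It applies as soon as the leading growth rate exceeds one half of the maximal one.
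\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with the Rayleigh--Taylor (RT) instability of a stratified viscous ocean. Let $\fT^2=(\R/2\pi L\bZ)^2$ and write $x=(x_h,x_3)\in\fT^2\times\R$. The fluid fills the region $\Omega(t)=\{x_3<\eta(t,x_h)\}$, whose boundary $\Gamma(t)$ has outer normal $n$. Its density, velocity and pressure obey
\begin{equation}\label{EqNS}
\begin{cases}
\partial_t\tilde\rho+\tilde u\cdot\nabla\tilde\rho=0,\qquad \dv\tilde u=0&\text{in }\Omega(t),\\
\tilde\rho(\partial_t\tilde u+\tilde u\cdot\nabla\tilde u)+\nabla\tilde p=\mu\dv\bS\tilde u-g\tilde\rho e_3&\text{in }\Omega(t),\\
(\tilde p\,\Id-\mu\bS\tilde u)n=p_{atm}n,\qquad \partial_t\eta=\tilde u_3-\tilde u_h\cdot\nabla_h\eta&\text{on }\Gamma(t),
\end{cases}
\end{equation}
where $\bS u=\nabla u+\nabla u^T$, and $\mu>0$, $g>0$, $p_{atm}$ are constants. We fix a smooth profile $\rho_0$ on $(-\infty,0]$ with
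\begin{equation}\label{AssumeRho}
\rho_0'\geq0,\qquad \operatorname{supp}\rho_0'=[-a,0],\qquad \rho_-:=\rho_0(-a)>0,\qquad \rho_+:=\rho_0(0),
\end{equation}
for some $a>0$. If $P_0'=-g\rho_0$ and $P_0(0)=p_{atm}$, then $(\tilde\rho,\tilde u,\tilde p,\eta)=(\rho_0,0,P_0,0)$ is an equilibrium. It occupies $\Omega=\fT^2\times\R_-$, with $\R_-=(-\infty,0)$ and boundary $\Gamma=\fT^2\times\{0\}$.

Our aim is a simple proof of the main theorem of Nguyen \cite{Ng22}: a combination of normal modes of size $\delta$, corrected at order $\delta^2$, launches a solution whose velocity reaches a size independent of $\delta$ in $L^2$. The precise statement is in Section \ref{SectMain}. The proof in \cite{Ng22} starts from a local existence theory modelled on \cite{GT13} and adjusts the data to the compatibility conditions as in \cite{JT13}. It then derives a long chain of energy estimates at the $H^4$ level and concludes by a bootstrap in the manner of Guo and Strauss \cite{GS95} and Grenier \cite{Gre00}. We construct the whole solution first, and read off its initial value afterwards. The steps are the following.
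\begin{enumerate}
\item[Step 1.] Find the normal modes by the min-max principle. The same computation shows that the linear problem with time dependence $e^{\sigma t}$ is coercive when $\operatorname{Re}\sigma$ exceeds the maximal growth rate $\Lambda$.
\item[Step 2.] Follow the fluid particles. The density is then a fixed coefficient, the pressure and gravity enter linearly, and the nonlinearity is a polynomial.
\item[Step 3.] Write the given combination of modes, on the time interval of interest, as a sum of exponentials $e^{\sigma t}$ with $\operatorname{Re}\sigma=\lambda$, where $\lambda$ is its leading growth rate. All nonlinear terms then have exponents with $\operatorname{Re}\sigma\geq2\lambda>\Lambda$, and Step 1 gives a contraction.
\item[Step 4.] Return to the original unknowns, and check uniqueness by an $L^2$ estimate.
\end{enumerate}
Step 3 is what allows several modes. An expansion in the real exponentials $e^{(\lambda_i+\lambda_j+\cdots)t}$ could meet resonances, since a sum of small growth rates may itself be a growth rate. Expanding the slow modes in Fourier series in time avoids this.

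The instability goes back to Rayleigh and Taylor; see \cite{Cha61} for the classical linear theory. For smooth profiles without a free surface, nonlinear instability is due to Hwang and Guo \cite{HG03} in the inviscid case and to Jiang, Jiang and Ni \cite{JJN13} in the viscous case. Viscous interfaces were treated by Pr\"uss and Simonett \cite{PS10} through maximal regularity, and by Wang and Tice \cite{WT12} and Jiang, Jiang and Zhan \cite{JJZ18} through energy estimates. The last paper works, as we do, in particle coordinates, whose use for viscous surface waves is classical \cite{Bea81}. The reduction of the mode problem to the eigenvalues of a compact operator is due to Lafitte and Nguyen \cite{LN22}, see also \cite{BNS26}. The variational bound on the growth rate follows Guo and Tice \cite{GT10}, and the norms with a parameter are those of Agranovich and Vishik \cite{AV64}.

Series of exponentials are Lyapunov's first method; see \cite{CFL03} for a modern form. Convergent series were used to prove fluid instabilities by Grenier and Toan Nguyen \cite{GN19} and by Bian \cite{Bia26}, in analytic settings. A related approach is the construction of unstable manifolds, carried out for inviscid interfaces and inviscid stratified flows in \cite{SZ26,LWZ26}. What we add is the combination of Steps 2 and 3, which reduces the theorem of \cite{Ng22} to a single stationary estimate.

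Section \ref{SectMain} contains the statements and Section \ref{SectLinear} the linear theory. The series is constructed in Section \ref{SectSeries}, and the nonlinear theorem is proved in Section \ref{SectNonlinear}. Appendix \ref{AppEst} lists the classical inequalities that we use and proves a Stokes estimate. No result of \cite{Ng22} is used.

We write $\|\cdot\|_r$ for the norm of $H^r(\Omega)$. We set $(\nabla v)_{ij}=\partial_jv_i$ and take the divergence of a matrix row by row. Constants implied by $\lesssim$ may depend on the physical data, on the regularity indices and on the chosen modes and coefficients. Outside the uniqueness proof, they never depend on $\delta$, $t$, $T$ or $\sigma$.

\section{The governing equations and main results}\label{SectMain}

\subsection{Formulation in a fixed domain}

We state the results in the unknowns of \cite{Ng22}. Let
\[
\theta(t,x)=\sum_{\vk\in(L^{-1}\bZ)^2}\hat\eta(t,\vk)e^{i\vk\cdot x_h+|\vk|x_3},\qquad \Theta(t,x)=x+\theta(t,x)e_3,
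\]
be the Poisson extension of $\eta$ and the associated map from $\Omega$ to $\Omega(t)$. The perturbation is $U=(\zeta,u,q,\eta)$, where
\begin{equation}\label{Pertur}
\zeta=\tilde\rho\circ\Theta-\rho_0-\rho_0'\theta,\qquad u=\tilde u\circ\Theta,\qquad q=\tilde p\circ\Theta-P_0+g\rho_0\theta .
\end{equation}
The nonlinear perturbation equations are \eqref{EqNS} written in these unknowns, and we shall not need their expanded form. A solution on $[0,T]$ is called \emph{strong} if the maps $\Theta(t,\cdot)$ are diffeomorphisms with Jacobian bounded away from zero and
\begin{equation}\label{Strong}
\sup_{[0,T]}\Big(\|(\zeta,u)\|_4+\|(\partial_t\zeta,\partial_tu,\nabla q)\|_2+\|\eta\|_{H^{9/2}(\Gamma)}\Big)<\infty .
\end{equation}
We prove uniqueness in this class. Our solutions are smoother, and we measure them by
\[
\cE_s(U)=\sum_{l=0}^2\Big(\|\partial_t^l(\zeta,u,\nabla q)\|_s+\|\partial_t^l(\eta,q)\|_{H^s(\Gamma)}\Big),\qquad s\geq5 .
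\]
This controls every term of the energy and the dissipation in \cite{Ng22}, except the norms of $q$ and $\partial_tq$ in $L^2(\Omega)$. The pressure is measured instead by its gradient and its trace. In infinite depth this is unavoidable: Appendix \ref{AppPressure} shows that the instability cannot take place with $q$ bounded in $L^2(\Omega)$.

\subsection{Normal modes and main results}

The linearized equations are
\begin{equation}\label{EqLin}
\begin{cases}
\partial_t\zeta+\rho_0'u_3=0,\quad \rho_0\partial_tu+\nabla q-\mu\Delta u+g\zeta e_3=0,\quad \dv u=0&\text{in }\Omega,\\
\partial_t\eta=u_3,\quad (q-g\rho_+\eta)e_3=\mu(\bS u)e_3&\text{on }\Gamma.
\end{cases}
\end{equation}
A \emph{normal mode} is a nonzero real solution $e^{\lambda t}V(x)$ with $\lambda>0$ and $V=(\zeta,u,q,\eta)$ of class $H^\infty$. It satisfies
\begin{equation}\label{ModeRel}
\zeta=-\lambda^{-1}\rho_0'u_3,\qquad \eta=\lambda^{-1}u_3|_\Gamma .
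\end{equation}
Let $\vk\in(L^{-1}\bZ)^2\setminus\{0\}$ and $k=|\vk|$. Consider a complex solution proportional to $e^{\lambda t+i\vk\cdot x_h}$, and let $\phi(x_3)$ be the profile of $u_3$. The horizontal equations give $k^{-2}(\mu\phi'''-\mu k^2\phi'-\lambda\rho_0\phi')$ as the profile of $q$, and what remains is
\begin{equation}\label{ODE}
\begin{cases}
\lambda^2(k^2\rho_0\phi-(\rho_0\phi')')+\lambda\mu(\phi^{(4)}-2k^2\phi''+k^4\phi)=gk^2\rho_0'\phi&\text{in }\R_-,\\
\phi''+k^2\phi=0,\quad -\lambda\mu\phi'''+(3\lambda\mu k^2+\lambda^2\rho_+)\phi'+gk^2\rho_+\phi=0&\text{at }0 .
\end{cases}
\end{equation}
Conversely, a solution of \eqref{ODE} gives a solution of \eqref{EqLin} with velocity $e^{\lambda t}v_\phi$, where
\[
v_\phi=e^{i\vk\cdot x_h}\big(ik^{-2}\phi'\,\vk,\ \phi\big).
\]
Its real part is a normal mode if $0\neq\phi\in H^\infty(\R_-)$. We call $\lambda>0$ a \emph{characteristic value} if \eqref{ODE} has a nonzero solution in $H^4(\R_-)$.

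\begin{theorem}\label{ThmLinear}
Assume \eqref{AssumeRho}. For each $\vk\neq0$, the characteristic values form an infinite sequence $\lambda_1(\vk)>\lambda_2(\vk)>\cdots$ tending to $0$, and each of them has a real solution $0\neq\phi_n\in H^\infty(\R_-)$ of \eqref{ODE}. Moreover,
\[
\Lambda:=\sup_{\vk\neq0}\lambda_1(\vk)\leq\big(g\|\rho_0'/\rho_0\|_{L^\infty}\big)^{1/2}.
\]
\end{theorem}

Now take any normal modes $e^{\lambda_jt}V_j$, with $V_j=(\zeta_j,u_j,q_j,\eta_j)$ for $1\leq j\leq\sN$, and real numbers $\Csf_j$, not all zero. Put
\[
U^\sN(t)=(\zeta^\sN,u^\sN,q^\sN,\eta^\sN)(t)=\sum_{j=1}^\sN\Csf_je^{\lambda_jt}V_j,\qquad \lambda=\max\{\lambda_j:\Csf_j\neq0\}.
\]
Our only assumption on this combination is
\begin{equation}\label{Cond}
\lambda>\frac\Lambda2,\qquad \sum_{j:\,\lambda_j=\lambda}\Csf_ju_j\neq0 .
\end{equation}

\begin{theorem}\label{ThmNonlinear}
Assume \eqref{AssumeRho} and \eqref{Cond}, and fix an integer $s\geq5$. There are $C,m_0>0$ and, for every sufficiently small $\nu_0>0$, a number $\delta_0>0$ with the following property. For $\delta\in(0,\delta_0)$, define $T^\delta>0$ by
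\[
\delta\sum_{j=1}^\sN|\Csf_j|e^{\lambda_jT^\delta}=\nu_0 .
\]
Then there is a correction $U_\star^\delta$ such that the nonlinear perturbation equations with initial data
\begin{equation}\label{Data}
\delta\sum_{j=1}^\sN\Csf_jV_j+\delta^2U_\star^\delta
\end{equation}
have a unique strong solution $U^\delta$ on an interval $[0,T]$ with $T>T^\delta$. It satisfies
\begin{equation}\label{Error}
\cE_s(U^\delta-\delta U^\sN)(t)\leq C\delta^2e^{2\lambda t}\qquad(0\leq t\leq T),
\end{equation}
so that $U_\star^\delta$ is bounded independently of $\delta$, and
\begin{equation}\label{Escape}
\|u^\delta(T^\delta)\|_{L^2(\Omega)}\geq m_0\nu_0 .
\end{equation}
\end{theorem}

These statements contain Theorems 2.1 and 2.2 of \cite{Ng22}. There the modes share one wave vector and have rates $\lambda_1>\dots>\lambda_\sN$, and the first index $j$ with $\Csf_j\neq0$ has $\lambda_j>2\Lambda/3$. This implies \eqref{Cond}. The further assumption of \cite{Ng22}, that this coefficient dominates the others, is not needed. As in \cite[Proposition 5.1]{Ng22}, the existence of the correction $U_\star^\delta$ is part of the conclusion. The compatibility conditions required there are the divergence constraint, the tangential stress condition and their time derivatives at $t=0$. The data \eqref{Data} satisfy them because $U^\delta$ is a regular solution up to $t=0$.

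\section{The linear analysis}\label{SectLinear}

Let $\cH$ be the space of complex divergence-free fields in $H^1(\Omega)$. On $\cH$ we define the nonnegative Hermitian forms
\begin{align*}
M(v,\varphi)&=\int_\Omega\rho_0v\cdot\bar\varphi,& D(v,\varphi)&=\frac\mu2\int_\Omega\bS v:\bS\bar\varphi,\\
G(v,\varphi)&=g\int_\Omega\rho_0'v_3\bar\varphi_3,& B(v,\varphi)&=g\rho_+\int_\Gamma v_3\bar\varphi_3 .
\end{align*}
We write $M(v)=M(v,v)$, and so on, and we set $Q_\sigma=\sigma^2M+\sigma D+B$. The subspaces $\cH_\vk$ of fields $e^{i\vk\cdot x_h}\hat v(x_3)$ are mutually orthogonal for all these forms.

\subsection{Proof of Theorem \ref{ThmLinear}}

In this proof $\lambda>0$ is a free parameter. It is a characteristic value if and only if some $v\in\cH_\vk\setminus\{0\}$ satisfies
\begin{equation}\label{WeakMode}
Q_\lambda(v,\varphi)=G(v,\varphi)\qquad\text{for all }\varphi\in\cH_\vk .
\end{equation}
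Indeed, \eqref{WeakMode} is the weak form of \eqref{EqLin} with \eqref{ModeRel} inserted. By repeated use of Lemma \ref{LemStokes}, a weak solution and its pressure lie in $H^\infty$. Also $v_3\neq0$, because $G(v)=Q_\lambda(v)>0$. Hence the real or the imaginary part of $\hat v_3$ is a nonzero solution of \eqref{ODE} in $H^\infty(\R_-)$.

By Korn's inequality, $Q_\lambda$ is a scalar product on $\cH_\vk$ equivalent to that of $H^1$. The form $G$ is compact, since $\rho_0'$ has compact support. Its eigenvalues with respect to $Q_\lambda$ are
\[
\gamma_n(\lambda)=\max_{\substack{W\subset\cH_\vk\\ \dim W=n}}\ \min_{0\neq v\in W}\frac{G(v)}{Q_\lambda(v)},
\]
and they decrease to $0$ as $n\to\infty$. Thus $\lambda$ is a characteristic value exactly when $\gamma_n(\lambda)=1$ for some $n$.

Choose $W$ to consist of fields $v_\phi$, with $\phi$ smooth and supported in an open interval where $\rho_0'>0$. On $W$ the form $B$ vanishes and $G$ is positive definite. So $\gamma_n>0$, and $\gamma_n(\lambda)\to\infty$ as $\lambda\to0$. In the other direction, $\gamma_n(\lambda)\leq g\|\rho_0'/\rho_0\|_{L^\infty}\lambda^{-2}$. Finally, for $\lambda<\lambda'$ and $v\neq0$,
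\[
Q_\lambda(v)<Q_{\lambda'}(v)\leq(\lambda'/\lambda)^2Q_\lambda(v),
\]
so $\gamma_n$ is continuous and strictly decreasing. Each equation $\gamma_n(\lambda)=1$ therefore has exactly one root, which is at most $(g\|\rho_0'/\rho_0\|_{L^\infty})^{1/2}$. The roots are nonincreasing in $n$ and tend to $0$, because $\gamma_n(\lambda)$ decreases to $0$ for each $\lambda$. Discarding repetitions gives the theorem. \qed

\subsection{Maximal growth rate and the resolvent estimate}

Since $\Lambda\geq\lambda_1(\vk)$, we have $\gamma_1(\Lambda)\leq1$ for each $\vk\neq0$. On $\cH_0$ we have $\partial_3v_3=0$, hence $v_3=0$ and $G(v)=0$. Summing over $\vk$, we get
\begin{equation}\label{Sharp}
G(v)-B(v)\leq\Lambda^2M(v)+\Lambda D(v)\qquad\text{for all }v\in\cH .
\end{equation}
We use this to solve the stationary problem
\begin{equation}\label{EqRes}
\begin{cases}
\sigma\rho_0v-\mu\dv\bS v+\nabla\varpi-\sigma^{-1}g\rho_0'v_3e_3=f,\qquad \dv v=\dv w&\text{in }\Omega,\\
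(\varpi-\sigma^{-1}g\rho_+v_3)e_3-\mu(\bS v)e_3=b&\text{on }\Gamma,
\end{cases}
\end{equation}
where $f,w,b$ are all given on $\Omega$. For integers $r\geq0$, let
\[
\|f\|_{r,\sigma}=\|f\|_r+|\sigma|^{r/2}\|f\|_0 .
\]
By interpolation,
\begin{equation}\label{Interp}
|\sigma|^{j/2}\|f\|_{r-j,\sigma}\lesssim\|f\|_{r,\sigma}\qquad(0\leq j\leq r).
\end{equation}

\begin{proposition}\label{PropRes}
Fix $\gamma>\Lambda$ and $r\geq0$. Suppose that $\operatorname{Re}\sigma\geq\gamma$ and
\[
R:=\|f\|_{r,\sigma}+\|\sigma w\|_{r,\sigma}+\|\dv w\|_{r+1,\sigma}+\|b\|_{r+1,\sigma}<\infty .
\]
Then \eqref{EqRes} has a unique solution with $v\in H^{r+2}$ and $\nabla\varpi\in H^r$, and
\[
\|v\|_{r+2,\sigma}+\|\nabla\varpi\|_{r,\sigma}\lesssim R .
\]
\end{proposition}

\begin{proof}
By \eqref{DivLift} there is $z$ with $\dv z=\dv w$ and $\|z\|_{r+2,\sigma}\lesssim R$. Subtracting $z$ from $v$ changes $f$ and $b$ by $O(R)$ in their norms. So we may assume $w=0$. The weak form of \eqref{EqRes} is then
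\[
\cB(v,\varphi):=\big(\sigma M+D-\sigma^{-1}(G-B)\big)(v,\varphi)=\int_\Omega f\cdot\bar\varphi-\int_\Gamma b\cdot\bar\varphi\qquad(\varphi\in\cH).
\]
Since $0<\operatorname{Re}\sigma^{-1}\leq\gamma^{-1}$, inequality \eqref{Sharp} and Korn's inequality give
\[
\operatorname{Re}\cB(v)\geq\Big(\gamma-\frac{\Lambda^2}\gamma\Big)M(v)+\Big(1-\frac\Lambda\gamma\Big)D(v)\gtrsim\|v\|_1^2 .
\]
The Lax--Milgram lemma provides a unique weak solution.

We also have $|\sigma|M(v)\leq|\cB(v)|+C\|v\|_1^2\lesssim|\cB(v)|$. The trace inequality gives $\|h\|_{L^2(\Gamma)}\leq|\sigma|^{-1/4}\|h\|_{1,\sigma}$. Hence
\[
\|v\|_{1,\sigma}^2\lesssim|\cB(v)|\leq|\sigma|^{-1/2}\big(\|f\|_0+\|b\|_{1,\sigma}\big)\|v\|_{1,\sigma},
\]
and \eqref{Interp} yields
\begin{equation}\label{LowNorm}
|\sigma|^{r/2+1}\|v\|_0\lesssim R .
\end{equation}

Now move the terms with $\sigma$ and $\sigma^{-1}$ to the right side and apply Lemma \ref{LemStokes} repeatedly. We obtain the pressure, the regularity $v\in H^{r+2}$, and
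\[
\|v\|_{r+2}\lesssim R+|\sigma|\|v\|_r+\|v\|_{r+1}.
\]
By interpolation, the last two terms are at most $\kappa\|v\|_{r+2}+C_\kappa|\sigma|^{r/2+1}\|v\|_0$ for any $\kappa>0$. Taking $\kappa$ small and using \eqref{LowNorm}, we get $\|v\|_{r+2,\sigma}\lesssim R$. The first equation of \eqref{EqRes} then bounds $\nabla\varpi$.
\end{proof}

\section{Construction of the solution}\label{SectSeries}

From now on $\lambda$ is the leading rate in \eqref{Cond}, and we discard the modes with $\Csf_j=0$.

\subsection{Formulation in Lagrangian coordinates}

We look for a volume-preserving motion $X(t,y)=y+\xi(t,y)$, $y\in\Omega$, in which the particle $y$ has density $\rho_0(y_3)$. Put
\[
v=\partial_t\xi,\qquad F=\Id+\nabla\xi,\qquad A=\operatorname{cof}F,\qquad \bS_Av=\nabla v\,A^T+A\,\nabla v^T .
\]
The matrix $A$ is a polynomial in $\nabla\xi$. It satisfies Piola's identity $\dv A=0$, and $A=F^{-T}$ when $\det F=1$. We relate $\xi$ and a scalar unknown $\varpi$ to the Eulerian fields by
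\begin{equation}\label{Euler}
\tilde\rho\circ X=\rho_0,\qquad \tilde u\circ X=v,\qquad \tilde p\circ X=P_0-g\rho_0\xi_3+\varpi .
\end{equation}
The transport equation and the kinematic boundary condition then hold automatically. The choice of $\varpi$ gives the exact identities
\begin{gather*}
F^T(\nabla\tilde p+g\tilde\rho e_3)\circ X=\nabla(\tilde p\circ X)+g\rho_0\nabla X_3=\nabla\varpi-g\rho_0'\xi_3e_3\quad\text{in }\Omega,\\
\tilde p\circ X-p_{atm}=\varpi-g\rho_+\xi_3\quad\text{on }\Gamma .
\end{gather*}
The normal to $X(t,\Gamma)$ is parallel to $Ae_3$. Multiply the momentum equation and the stress condition by $F^T$. If $X(t,\cdot)$ is a diffeomorphism onto $\Omega(t)$ with $\det F=1$, then \eqref{EqNS} becomes equivalent to
\begin{equation}\label{EqLag}
\begin{cases}
\rho_0\partial_tv-\mu\dv\bS v+\nabla\varpi-g\rho_0'\xi_3e_3=f,\qquad \dv v=\dv w&\text{in }\Omega,\\
(\varpi-g\rho_+\xi_3)e_3-\mu(\bS v)e_3=b&\text{on }\Gamma,
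\end{cases}
\end{equation}
where
\begin{equation}\label{Nonlin}
\begin{aligned}
f&=-\rho_0\nabla\xi^T\partial_tv+\mu\big(F^T\dv((\bS_Av)A)-\dv\bS v\big),\\
w&=(\Id-A^T)v,\qquad \dv w=(\Id-A):\nabla v,\\
b&=\mu\big(F^T(\bS_Av)A-\bS v\big)e_3 .
\end{aligned}
\end{equation}
These are polynomials in $\xi$, $v$ and their derivatives, with no constant or linear part. They do not contain the pressure. Finally, set
\[
\xi^\sN=\sum_j\Csf_j\lambda_j^{-1}e^{\lambda_jt}u_j .
\]
By \eqref{ModeRel},
\begin{equation}\label{LinRel}
\zeta^\sN=-\rho_0'\xi_3^\sN,\qquad u^\sN=\partial_t\xi^\sN,\qquad \eta^\sN=\xi_3^\sN|_\Gamma ,
\end{equation}
so $(\xi^\sN,q^\sN)$ solves \eqref{EqLag} with $f=w=b=0$.

\subsection{An algebra of exponential series}

Given $T>0$, let $\ell=T+2$, and for $p=1,2$ let
\[
\Sigma_p=\{n\lambda+2\pi im/\ell:\ n,m\in\bZ,\ n\geq p\}.
\]
We denote by $\cX_p^r$ the Banach space of families $(h_\sigma)_{\sigma\in\Sigma_p}$ in $H^r(\Omega)$ with $h_{\bar\sigma}=\overline{h_\sigma}$ and
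\[
\|h\|_{\cX^r}=\sum_\sigma e^{T\operatorname{Re}\sigma}\|h_\sigma\|_{r,\sigma}<\infty .
\]
We write such a family as the series $h=\sum_\sigma e^{\sigma t}h_\sigma$. Series are multiplied and differentiated term by term, and $\partial_t^{-1}$ divides $h_\sigma$ by $\sigma$. Since $|\sigma|\geq\lambda$, inequality \eqref{Interp} gives
\begin{equation}\label{Deriv}
\|\partial_t^{-1}h\|_{\cX^r}\lesssim\|h\|_{\cX^r},\qquad \|(h,\nabla h)\|_{\cX^r}\lesssim\|h\|_{\cX^{r+1}},\qquad \|\partial_th\|_{\cX^r}\lesssim\|h\|_{\cX^{r+2}} .
\end{equation}
It also shows that a series $h\in\cX_p^r$ converges for $t\leq T$ to a real function with
\begin{equation}\label{Pointwise}
\|\partial_t^lh(t)\|_{r-2l}\lesssim e^{p\lambda(t-T)}\|h\|_{\cX^r}\qquad(t\leq T,\ 2l\leq r),
\end{equation}
and that these derivatives are continuous in $t$.

For $r\geq2$, the product estimates of Appendix \ref{AppEst} and the bound $|\sigma+\sigma'|^{r/2}\lesssim|\sigma|^{r/2}+|\sigma'|^{r/2}$ give $\|h_\sigma\tilde h_{\sigma'}\|_{r,\sigma+\sigma'}\lesssim\|h_\sigma\|_{r,\sigma}\|\tilde h_{\sigma'}\|_{r,\sigma'}$. As $\Sigma_1+\Sigma_1=\Sigma_2$, we conclude that
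\begin{equation}\label{Algebra}
h,\tilde h\in\cX_1^r\quad\Longrightarrow\quad h\tilde h\in\cX_2^r,\qquad \|h\tilde h\|_{\cX^r}\lesssim\|h\|_{\cX^r}\|\tilde h\|_{\cX^r}.
\end{equation}

The next lemma places the linear solution in this algebra.

\begin{lemma}\label{LemLin}
For each $r\geq0$ there is $C_1$, independent of $T$ and $\delta$, with the following property. There is a divergence-free $v^a\in\cX_1^{r+2}$ such that $\|v^a\|_{\cX^{r+2}}\leq C_1\delta e^{\lambda T}$ and $\partial_t^{-1}v^a=\delta\xi^\sN$ on $[0,T]$.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[0,\infty)$. If $\lambda_j=\lambda$, let $h_j=1$. If $\lambda_j<\lambda$, let $h_j$ be the $\ell$-periodic function given on $[-1,T+1]$ by
\[
h_j(t)=\chi(t)\chi(T-t)e^{(\lambda_j-\lambda)t}.
\]
In the second case the exponential decays, so $h_j$ and each of its derivatives are bounded in $L^1(-1,T+1)$ uniformly in $T$. The Fourier coefficients thus satisfy $|\hat h_j(m)|\leq C_n\ell^{-1}(1+|m|/\ell)^{-n}$ for every $n$. In both cases,
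\[
\sum_{m\in\bZ}(1+|m|/\ell)^{r/2+2}|\hat h_j(m)|\lesssim1 .
\]
It remains to take $v^a=\partial_t\big(\delta e^{\lambda t}\sum_j\Csf_j\lambda_j^{-1}h_j(t)u_j\big)$, with each $h_j$ expanded in its Fourier series.
\end{proof}

\subsection{The fixed point}

\begin{proposition}\label{PropSeries}
Let $r\geq2$ and let $\ve_0>0$ be small enough. For $0<\delta<\ve_0$, define $T$ by $\delta e^{\lambda T}=\ve_0$. Then \eqref{EqLag}--\eqref{Nonlin} has a real solution on $[0,T]$ with $\det F=1$, of the form
\[
\xi=\delta\xi^\sN+\xi^d,\qquad v=\delta u^\sN+v^d,\qquad \varpi=\delta q^\sN+\varpi^d .
\]
Moreover $\varpi^d|_\Gamma$ is the trace of a function $\beta$, and
\begin{equation}\label{LagError}
\|\partial_t^l(\xi^d,v^d,\nabla\varpi^d,\beta)(t)\|_{r-2l}\lesssim\delta^2e^{2\lambda t}\qquad(0\leq t\leq T,\ 2l\leq r),
\end{equation}
with a constant independent of $\ve_0$.
\end{proposition}

\begin{proof}
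For $v\in\cX_1^{r+2}$, put $\xi=\partial_t^{-1}v$ and define $f,w,b$ by \eqref{Nonlin}. The terms $b$ and $\dv w$ are polynomials in $\nabla\xi$ and $\nabla v$, which lie in $\cX_1^{r+1}$ by \eqref{Deriv}. The terms $f$ and $\partial_tw$ involve in addition $v,\partial_tv,\nabla^2\xi,\nabla^2v$, which lie in $\cX_1^r$. Every monomial has degree at least two. So \eqref{Algebra} gives
\[
f,\ \partial_tw\in\cX_2^r,\qquad b,\ \dv w\in\cX_2^{r+1}.
\]

For each $\sigma\in\Sigma_2$, solve \eqref{EqRes} with data $(f_\sigma,w_\sigma,b_\sigma)$. Proposition \ref{PropRes} applies with $\gamma=2\lambda>\Lambda$, and by uniqueness conjugate exponents give conjugate solutions. Summing its estimate over $\sigma$, we find that the resulting velocities form an element $\Phi(v)$ of $\cX_2^{r+2}$. We have $\Phi(0)=0$. By linearity of \eqref{EqRes} and by \eqref{Algebra}, on the unit ball of $\cX_1^{r+2}$,
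\[
\|\Phi(v)-\Phi(\tilde v)\|_{\cX^{r+2}}\leq C_2\big(\|v\|_{\cX^{r+2}}+\|\tilde v\|_{\cX^{r+2}}\big)\|v-\tilde v\|_{\cX^{r+2}},
\]
with $C_2\geq1$ independent of $T$.

Take $v^a$ from Lemma \ref{LemLin} and assume $8C_1C_2\ve_0\leq1$. Then $v^d\mapsto\Phi(v^a+v^d)$ is a contraction of the closed ball of radius $C_1\ve_0$ in $\cX_2^{r+2}$. Let $v^d$ be its fixed point, let $\xi^d=\partial_t^{-1}v^d$, and let $\varpi^d$ be the series of the corresponding pressures. The trace of $\varpi^d$ is that of $\beta=b_3+2\mu\partial_3v_3^d+g\rho_+\xi_3^d$. The series $\xi^d,v^d,\nabla\varpi^d,\beta$ have norm $O(\ve_0^2)$ in $\cX_2^r$. Since $\ve_0^2e^{2\lambda(t-T)}=\delta^2e^{2\lambda t}$, estimate \eqref{LagError} follows from \eqref{Pointwise}.

On $[0,T]$, the field $v^a$ with pressure $\delta q^\sN$ solves the homogeneous system. Hence $v=v^a+v^d$ solves \eqref{EqLag}--\eqref{Nonlin} there. The equation $\dv v=\dv w$ holds for all $t\leq T$, because $\dv v^a=0$. It says that $\partial_t\det F=A:\nabla v=0$. By \eqref{Pointwise}, $F\to\Id$ as $t\to-\infty$, so $\det F=1$.
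\end{proof}

\section{Nonlinear instability}\label{SectNonlinear}

\subsection{The difference functions}

We first express the solution in the unknowns \eqref{Pertur}. Since $r$ is at our disposal, we can afford to lose derivatives.

\begin{proposition}\label{PropTransfer}
For $r=2s+12$ and $\ve_0$ small enough, the solution of Proposition \ref{PropSeries} defines a strong solution $U^\delta$ on $[0,T]$ which satisfies \eqref{Error}.
\end{proposition}

\begin{proof}
Let $\ve=\delta e^{\lambda t}\leq\ve_0$ and $n=s+3$. Write $h=O_m(\ve^p)$ if all space-time derivatives of $h$ of order at most $m$ are continuous and are bounded at time $t$, in $L^2\cap L^\infty$, by $C\ve^p$. By \eqref{LagError} and Sobolev embedding,
\begin{equation}\label{Orders}
\xi,\ v,\ \nabla\varpi=O_{n+2}(\ve),\qquad \xi^d,\ v^d,\ \nabla\varpi^d,\ \varpi^d|_\Gamma=O_{n+2}(\ve^2).
\end{equation}
Suppose that $\id+\psi$ maps $\Omega$, or $\Gamma$, into itself, and that $\psi$ and $\nabla h$ are $O_n(\ve)$. The chain rule then gives
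\begin{equation}\label{Compose}
h\circ(\id+\psi)-h=\int_0^1\big(\nabla h\circ(\id+\tau\psi)\big)\psi\,d\tau=O_n(\ve^2).
\end{equation}

\emph{The surface.} The map $y_h\mapsto y_h+\xi_h(t,y_h,0)$ is $C^1$-close to the identity of $\fT^2$. So it has an inverse $\id+\psi_\Gamma$, with $\psi_\Gamma=O_{n+2}(\ve)$. Hence $X(t,\Gamma)$ is the graph of
\[
\eta=\xi_3|_\Gamma\circ(\id+\psi_\Gamma)=O_{n+2}(\ve).
\]
Since $\nabla\xi$ is uniformly small and $\xi$ is bounded, $X(t,\cdot)$ is a diffeomorphism from $\Omega$ onto the region $\Omega(t)$ below this graph. Thus \eqref{Euler} defines a solution of \eqref{EqNS}.

The map $X$ preserves the volume of $\fT^2\times(-d,0)$, and $\xi\to0$ as $y_3\to-\infty$. Letting $d\to\infty$ gives $\int_{\fT^2}\eta=0$. For functions of mean zero the Poisson extension is bounded from $H^m(\Gamma)$ to $H^m(\Omega)$. Therefore $\theta=O_n(\ve)$, and $\Theta$ is a diffeomorphism with Jacobian at least $\frac12$.

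\emph{The interior.} Write $Y=X^{-1}\circ\Theta=\id+\psi$. This is a diffeomorphism of $\Omega$ with Jacobian at least $\frac12$, and
\[
\psi+\xi\circ(\id+\psi)=\theta e_3 .
\]
When this identity is differentiated, the highest derivative of $\psi$ appears multiplied by the uniformly invertible matrix $F\circ Y$. Every other term is a derivative of $\theta$, or a derivative of $\xi$ evaluated at $Y$ times a polynomial in lower derivatives of $\psi$. By induction on the order, $\psi=O_n(\ve)$. Now \eqref{Compose} gives
\[
\psi_3=\theta-\xi_3+O_n(\ve^2).
\]
Using \eqref{Euler}, \eqref{Compose} and Taylor's formula for $\rho_0$ and $P_0$, we obtain
\begin{align*}
\eta&=\xi_3|_\Gamma+O_n(\ve^2),\qquad u=v\circ Y=v+O_n(\ve^2),\\
\zeta&=\rho_0(x_3+\psi_3)-\rho_0-\rho_0'\theta=-\rho_0'\xi_3+O_n(\ve^2),\\
q&=P_0(x_3+\psi_3)-P_0+g\rho_0\theta+(\varpi-g\rho_0\xi_3)\circ Y=\varpi+O_n(\ve^2).
\end{align*}
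Together with \eqref{Orders} and \eqref{LinRel}, these relations prove \eqref{Error}, and hence also \eqref{Strong}.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{PropUnique}
Let $T'\leq T$. Any strong solution on $[0,T']$ with initial value $U^\delta(0)$ coincides with $U^\delta$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on the two solutions. We label the given solution by $1$ and ours by $2$. Let $X^2=X$, and let $X^1$ be the flow of $\tilde u^1$ with $X^1(0)=X(0)$. By \eqref{Strong}, $\tilde u^1$ is Lipschitz in $(t,x)$ and has bounded second derivatives in $x$. Both flows preserve volume and carry the density $\rho_0(y_3)$. Put $v^i=\partial_tX^i$, $A^i=\operatorname{cof}\nabla X^i$ and $Z=X^1-X^2$. Choose $d_0$ so that both surfaces stay in $\{|x_3|<d_0\}$.

We first build a test function that eliminates the pressure. Extend $\tilde u^2$ to a divergence-free field $u^*$ on $\{x_3\leq d_0\}$ with bounded space-time derivatives up to order two. To do so, extend the horizontal components in $C^3$ and integrate $\partial_3u_3^*=-\dv_hu_h^*$ from the surface. We split
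\[
v^1-v^2=\varphi+z,\qquad \varphi=(\tilde u^1-u^*)\circ X^1,\qquad z=u^*\circ X^1-u^*\circ X^2 .
\]
Then $A^1:\nabla\varphi=0$, and the mean value theorem gives
\begin{equation}\label{Corrector}
\|z\|_1\lesssim\|Z\|_1,\qquad \|\partial_tz\|_0\lesssim\|Z\|_0+\|\varphi\|_0 .
\end{equation}

Let $\kappa(x_3)$ be smooth, equal to $1$ for $x_3\leq-d_0-1$ and to $0$ for $x_3\geq-d_0$. Set
\[
\Pi=\kappa\,(\tilde p^2-p_{atm}),\qquad \cT^i=\big((\tilde p^i-p_{atm}-\Pi)\circ X^i\big)\Id-\mu\bS_{A^i}v^i .
\]
Then $\nabla\Pi$ is Lipschitz and $\cT^2$ is bounded. Also $|\cT^1|\lesssim1+|y_3|^{1/2}$, because $\nabla q^1,\nabla q^2\in H^2$. The momentum equations and stress conditions read
\[
\rho_0\partial_tv^i+\dv(\cT^iA^i)=-g\rho_0e_3-\nabla\Pi\circ X^i\ \text{ in }\Omega,\qquad \cT^iA^ie_3=0\ \text{ on }\Gamma .
\]
Subtract them, multiply by $\varphi$ and integrate by parts. The flux through $\{y_3=-d\}$ is $O(d^{1/2}\|\varphi(\cdot,-d)\|_{L^2(\fT^2)})$. It tends to zero along a sequence $d\to\infty$, since $\varphi\in L^2(\Omega)$. Next, write $\cT^1A^1-\cT^2A^2=(\cT^1-\cT^2)A^1+\cT^2(A^1-A^2)$. As $A^1:\nabla\varphi=0$, we have pointwise
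\[
-(\cT^1A^1-\cT^2A^2):\nabla\varphi=\frac\mu2|\bS_{A^1}\varphi|^2+O\big((|\nabla Z|+|\nabla z|)|\nabla\varphi|\big).
\]
By \eqref{Corrector} and Korn's inequality in $X^1(t,\Omega)$, there is $c>0$ with
\[
\frac d{dt}\int_\Omega\rho_0|\varphi|^2+c\|\varphi\|_1^2\lesssim\|\varphi\|_0^2+\|Z\|_1^2 .
\]
Since $\partial_tZ=\varphi+z$, we also have $\frac d{dt}\|Z\|_1^2\leq c\|\varphi\|_1^2+C\|Z\|_1^2$. Both $\varphi$ and $Z$ vanish at $t=0$. Adding the two inequalities and applying Gronwall's lemma gives $X^1=X^2$. So the domains, densities and velocities agree. The momentum equation and the stress condition then determine the pressure.
\end{proof}

\subsection{Proof of Theorem \ref{ThmNonlinear}}

Fix $\ve_0$ as in Proposition \ref{PropTransfer}. For $\delta<\ve_0$, let $U^\delta$ be the solution obtained there, and define
\[
U_\star^\delta=\delta^{-2}\big(U^\delta(0)-\delta U^\sN(0)\big).
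\]
Existence, uniqueness and \eqref{Error} are given by Propositions \ref{PropTransfer} and \ref{PropUnique}. It remains to prove $T^\delta<T$ and \eqref{Escape}.

Let $W(t)=\sum_j|\Csf_j|e^{\lambda_jt}$ and $c_*=\sum_{\lambda_j=\lambda}|\Csf_j|$, so that $W(t)\geq c_*e^{\lambda t}$. As $t\to\infty$, the field $u^\sN(t)/W(t)$ tends in $L^2$ to $c_*^{-1}\sum_{\lambda_j=\lambda}\Csf_ju_j$, which is nonzero by \eqref{Cond}. Hence there are $m_0,t_0>0$ with
\[
\|u^\sN(t)\|_0\geq2m_0W(t)\qquad\text{for }t\geq t_0 .
\]
With $C$ as in \eqref{Error}, take any $\nu_0<\min(c_*\ve_0,\,m_0c_*^2/C)$, and set $\delta_0=\nu_0/W(t_0)<\ve_0$. For $\delta<\delta_0$ we have $T^\delta>t_0$ and $\delta e^{\lambda T^\delta}\leq\nu_0/c_*<\ve_0$. Thus $T^\delta<T$, and
\[
\|u^\delta(T^\delta)\|_0\geq2m_0\nu_0-C\frac{\nu_0^2}{c_*^2}\geq m_0\nu_0 .
\]
This proves the theorem. \qed

\appendix

\section{Some useful estimates}\label{AppEst}

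\noindent\textbf{Sobolev inequalities.} The space $H^2(\Omega)$ embeds in $L^\infty(\Omega)$. For $r\geq2$ we have $\|h\tilde h\|_r\lesssim\|h\|_r\|\tilde h\|_r$ and $\|h\tilde h\|_0\lesssim\|h\|_0\|\tilde h\|_r$. We also use the interpolation and trace inequalities
\[
\|h\|_j\lesssim\|h\|_0^{1-j/r}\|h\|_r^{j/r}\quad(0\leq j\leq r),\qquad \|h\|_{L^2(\Gamma)}^2\leq2\|h\|_0\|h\|_1 .
\]

\noindent\textbf{Korn's inequality.} In the region below a Lipschitz graph over $\fT^2$,
\[
\|v\|_{H^1}\lesssim\|v\|_{L^2}+\|\bS v\|_{L^2},
\]
with a constant controlled by the Lipschitz constant. This is the classical inequality for bounded domains \cite{KO88}, summed over layers of unit thickness.

\medskip
\noindent\textbf{Lifting the divergence.} If $w\in L^2(\Omega)$ and $\dv w\in H^{r+1}(\Omega)$, there is $z$ with
\begin{equation}\label{DivLift}
\dv z=\dv w,\qquad \|z\|_0\leq\|w\|_0,\qquad \|z\|_{r+2}\lesssim\|\dv w\|_{r+1}+\|w\|_0 .
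\end{equation}
Indeed, let $z=\nabla h$ be the orthogonal projection of $w$ onto the closed subspace $\{\nabla h\in L^2:h|_\Gamma=0\}$. Then $\Delta h=\dv w$. The last bound is the local regularity estimate for the Dirichlet Laplacian, summed over unit layers. Away from $\Gamma$ one applies it to $h$ minus its local mean.

\medskip
\noindent\textbf{Stokes estimate.} The next lemma is classical in finite depth, see \cite{Bea81}. We include a proof because in infinite depth it controls only the gradient of the pressure.

\begin{lemma}\label{LemStokes}
Let $r\geq0$, $f\in H^r(\Omega)$ and $b\in H^{r+1}(\Omega)$. Suppose that $v\in\cH$ satisfies $D(v,\varphi)=\int_\Omega f\cdot\bar\varphi-\int_\Gamma b\cdot\bar\varphi$ for all $\varphi\in\cH$. Then $v\in H^{r+2}(\Omega)$, and there is a unique $q$ with
\[
-\mu\Delta v+\nabla q=f\ \text{ in }\Omega,\qquad (q\,\Id-\mu\bS v)e_3=b\ \text{ on }\Gamma .
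\]
Moreover, $\|v\|_{r+2}+\|\nabla q\|_r\lesssim R_r:=\|f\|_r+\|b\|_{r+1}+\|v\|_1$.
\end{lemma}

\begin{proof}
By Parseval's identity it suffices to treat one horizontal frequency $\vk$, with constants independent of $\vk$. If $\vk=0$, then $v_3=0$, $-\mu\partial_3^2v_h=f_h$, and $-\mu\partial_3v_h=b_h$ on $\Gamma$. We take $q=b_3|_\Gamma+\int_0^{x_3}f_3$, and the estimate follows.

Let $\vk\neq0$ and $r=0$. Compactly supported test fields show that $f+\mu\Delta v$ is curl free. So it equals $\nabla q$, where $q=-ik^{-2}\vk\cdot(f_h+\mu\Delta v_h)\in H^{-1}$. Thus
\begin{equation}\label{Normal}
\partial_3v_3=-i\vk\cdot v_h,\qquad \partial_3q=f_3+\mu\Delta v_3,\qquad \mu\partial_3^2v_h=i\vk q+\mu k^2v_h-f_h .
\end{equation}
The first two relations give $v_3\in H^2$ and $\partial_3q\in L^2$. Comparing $q$ with its vertical convolution with a fixed bump function, we get $q\in L^2$, hence $q\in H^1$. The third relation gives $v_h\in H^2$. Fields in $\cH_\vk$ have arbitrary traces, so Green's formula yields the boundary condition.

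For the estimate, note that at frequency $\vk$ we have $k\|h\|_0\leq\|h\|_1$ and $k\|h\|_{L^2(\Gamma)}^2\leq2\|h\|_1^2$. Taking $\varphi=k^2v$ and using Korn's inequality, we find $k^2\|v\|_1^2\lesssim R_0\,k\|v\|_1+R_0^2$. So $k\|v\|_1\lesssim R_0$. The function $\beta=b_3-2i\mu\vk\cdot v_h$ has the same trace as $q$, and $\|\beta\|_1\lesssim R_0$. The divergence-free field $\mu\Delta v=\nabla q-f$ is orthogonal in $L^2$ to $\nabla(q-\beta)$. Hence $\|\nabla q\|_0\lesssim\|f\|_0+\|\beta\|_1\lesssim R_0$. Now \eqref{Normal} bounds $\partial_3^2v$, which settles the case $r=0$.

To pass from $r$ to $r+1$, multiply the estimate of order $r$ by $k$. This gives $k\|v\|_{r+2}+k\|\nabla q\|_r\lesssim R_{r+1}$. The three relations \eqref{Normal} then bound in turn $\|v_3\|_{r+3}$, $\|\nabla q\|_{r+1}$ and $\|v_h\|_{r+3}$.
\end{proof}

\section{The pressure at great depth}\label{AppPressure}

This appendix is not used in the proofs. It explains why the condition $q\in L^2(\Omega)$, which is included in the energy of \cite{Ng22}, has to be left out of the notion of solution.

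Consider a solution with $q\in L^\infty(0,T;H^3)$ which satisfies \eqref{Strong} and is $C^1$ in time. Assume that $(\zeta,u,\eta)$ and its time derivative are $O(\delta)$ at $t=0$, in the norms of \eqref{Strong}. Since $\tilde u$ is divergence free and square integrable, its flux through every deep horizontal plane is zero. So the vertical momentum
\[
I(t)=\lim_{d\to\infty}\int_{\Omega(t)\cap\{x_3>-d\}}\tilde\rho\tilde u_3=\int_{\Omega(t)}(\tilde\rho-\rho_-)\tilde u_3+\rho_-\int_{\fT^2}\eta\,\partial_t\eta
\]
is well defined, and $I(0)$ and $I'(0)$ are $O(\delta)$.

At great depth $q=(\tilde p-P_0)\circ\Theta$, and this tends to zero. Hence the weight of the fluid above $\{x_3=-d\}$ and the pressure force on that plane are independent of time, up to terms that vanish as $d\to\infty$. The balance of momentum shows that $I$ is an affine function of $t$. The balance of energy gives
\[
\frac d{dt}\,\frac12\int_{\Omega(t)}\tilde\rho|\tilde u|^2\leq-gI(t)\lesssim\delta(1+t).
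\]
The kinetic energy is therefore $O(\delta(1+t)^2)$. At $t=T^\delta=O(|\log\delta|)$ this tends to zero with $\delta$, so no instability occurs. An unstable solution must be allowed a time-dependent pressure at $x_3=-\infty$, as it is in \eqref{Strong}.

\end{document}
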